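\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ev}{ev}

\title{Implicit inequality constraints in tree models\\ with more than two states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the general Markov model with $k$ states on a trivalent tree with $n$ observed leaves. Zwiernik and Smith described this model completely for $k=2$, and Allman, Rhodes and Taylor described its nonsingular part for every $k$. We give a system of constraints which covers both cases and extends to singular distributions. For $k=3$ it applies to every distribution, and it involves no unknown parameters except at nodes whose edge flattenings have ranks $2,2,3$. We then determine how complicated a full description by polynomial equations and inequalities has to be. The least possible degree is $4$ when $k=2$ and $n\geq4$. For every fixed $k\geq3$ it is $2^{\Theta(n)}$, whatever the shape of the tree. Moreover, for $k\geq 3$ it is NP-hard to decide whether a distribution given by real parameters lies in the model.

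\medskip
\noindent\textbf{AMS subject classifications:} Primary 62R01, 62H05; secondary 14P10, 92D15.

\noindent\textbf{Keywords:} Graphical models on trees, general Markov model, semialgebraic statistical models, inequality constraints, nonnegative rank.
\end{abstract}

\tableofcontents

\section{Introduction}

The general Markov model consists of the distributions observed at the leaves of a tree when a Markov process runs along its edges and the inner nodes are hidden. Its polynomial equations, the phylogenetic invariants, have been studied extensively \cite{AR03,AR08}. They do not determine the model, because the nonnegativity of the hidden probabilities also imposes inequalities on the observed table.

For binary variables Zwiernik and Smith \cite[Theorem 4.7]{ZS} found a complete list of constraints; see also Klaere and Liebscher \cite{KL}. Their inequalities involve only triples and quartets of leaves. Allman, Rhodes and Taylor \cite{ART} obtained a description of the same kind for any number $k$ of states. For $k\geq3$ they assume that the parameters are \emph{nonsingular}, so that all states have positive probability and all transition matrices are invertible. Among the related results, Allman, Rhodes, Sturmfels and Zwiernik \cite{ARSZ} treated star trees with a binary hidden variable, and Seigal and Mont\'ufar \cite{SM} treated three binary leaves with a ternary hidden variable.

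For $k=2$ a singular edge makes two groups of leaves independent, and the problem splits in two. For $k\geq3$ a singular edge can still carry information, and constraints of a new kind appear.

\begin{exmp}\label{ex:parity}
On the tripod tree let $p_{ijl}=\frac18(1+\epsilon(-1)^{i+j+l})$ for $i,j,l\in\{1,2\}$, where $0<\epsilon<1$. Regard this as a three-state distribution in which state $3$ does not occur. The table is a sum of two real tables of rank one, so all phylogenetic invariants vanish on it. It does not come from nonsingular parameters, so the description in \cite{ART} does not apply. By \cite{SM} it needs four hidden states, and hence it is not in the three-state model.
\end{exmp}

Our main theorem, Theorem \ref{th:main}, accounts for such constraints on arbitrary trivalent trees. It constructs functions of the observed variables, recursively along the tree, and states that a distribution lies in the model exactly when certain expectations of these functions are nonnegative. The theorem covers all distributions for $k\leq3$. For larger $k$ it covers all nonsingular distributions and many singular ones. The construction is explicit except at one kind of node, where a basis of rank one matrices has to be chosen.

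One would like to remove this choice and to have, for every $k$, a full description as simple as the binary one. We prove that no such description exists. For every $k\geq3$ and every trivalent tree, any description by polynomial equations and inequalities contains a polynomial of degree exponential in the number of leaves. A description of singly exponential degree always exists, so this order of growth is exact (Theorem \ref{th:degree}). We also prove that membership is NP-hard (Theorem \ref{th:np}). Both results include the case $k=4$ used for DNA sequences.

Several of our tools are classical. Invariant cones were used to characterize hidden Markov chains by Heller \cite{Heller}, and nested cones are standard in the study of nonnegative matrix rank \cite{CR,KRS}. Simultaneous diagonalization of slices was used for tree models in \cite{Chang,AR03}. The local condition for three states at a node with three edges of rank two is the theorem of \cite{SM}.

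In Section \ref{sec:models} we define the model and reformulate membership in terms of cones. Section \ref{sec:main} contains the main theorem, and Section \ref{sec:size} the results on the size of a full description. Section \ref{sec:example} gives an explicit example of the difficulty. The proofs are in the appendices.

\section{Tree models and test functions}\label{sec:models}

Let $T=(V,E)$ be a tree with leaves $[n]$, $n\geq3$, whose inner nodes have degree three. Let $X=(X_1,\ldots,X_n)$ take values in $[k]^n$, where $k\geq2$. The \emph{general Markov model} $\M_{T,k}$ is the set of probability tables of the form
\begin{equation}\label{eq:model}
P(x)=\sum_{y}\prod_{uv\in E}\psi_{uv}(y_u,y_v),
\end{equation}
where $y\in[k]^V$ agrees with $x$ on the leaves and the $\psi_{uv}$ are nonnegative $k\times k$ matrices. Equivalently, $P$ is the leaf distribution of a Markov process $(Y_v)_{v\in V}$ on $T$, rooted at any node, whose hidden variables have at most $k$ states. We call such a process a \emph{realization} of $P$, and we always discard hidden states of probability zero.

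An edge splits the leaves into two sets $A$ and $B$. The \emph{rank of the edge} is the rank of its flattening, that is of the matrix $\mathbb P(X_A=\cdot\,,X_B=\cdot)$.

\begin{rem}\label{rem:split}
Let $T(A)$ be the subtree spanned by a set $A$ of leaves, with nodes of degree two suppressed. If an edge has rank one then $P$ is the product of its marginals $P_A$ and $P_B$. In this case $P\in\M_{T,k}$ if and only if $P_A\in\M_{T(A),k}$ and $P_B\in\M_{T(B),k}$. A tree with at most two leaves imposes no constraints. It is therefore enough to describe the distributions in which every edge has rank at least two.
\end{rem}

Root $T$ at the leaf $n$, and let $h$ be the neighbor of $n$. The children of an inner node $v$ are denoted by $v'$ and $v''$. For $v\neq n$ let $A_v$ be the set of leaves below $v$, with $A_v=\{v\}$ for a leaf, and put $U_v=[n]\setminus A_v$. A \emph{test function} at $v$ is a real function $f$ of $X_{A_v}$. It defines the vector $[f]$ with entries
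\[
[f](x)=\E\bigl(f\cdot\one\{X_{U_v}=x\}\bigr),\qquad x\in[k]^{U_v}.
\]
These vectors form the row space $W_v$ of the flattening at the edge above $v$. At an inner node, multiplication of test functions gives a bilinear map
\[
B_v:W_{v'}\times W_{v''}\to W_v,\qquad B_v([f],[g])=[fg].
\]
It is well defined because $[f]=0$ or $[g]=0$ implies $[fg]=0$. Its image spans $W_v$.

Grouping the leaves as $A_{v'},A_{v''},U_v$ turns $P$ into a three-way table $P^v$. Let $V_1,V_2,V_3$ be the smallest linear spaces such that $P^v\in V_1\otimes V_2\otimes V_3$. Then $V_3=W_v$. The space $V_1$ is dual to $W_{v'}$ under the pairing $a([f])=\sum_xa(x)f(x)$, and likewise $V_2$ is dual to $W_{v''}$. We identify elements of $V_1\otimes V_2\otimes V_3$ with bilinear maps, so that $a\otimes b\otimes c$ sends $(w,w')$ to $a(w)b(w')c$. Under this identification $P^v$ is $B_v$.

\begin{defn}
Given convex cones $C'\subseteq W_{v'}$, $C''\subseteq W_{v''}$ and $C\subseteq W_v$, a \emph{positive term} for $(C',C'',C)$ is an element $a\otimes b\otimes c$ such that $a\geq0$ on $C'$, $b\geq0$ on $C''$ and $c\in C$. A \emph{$k$-system} is a family of convex cones $C_v\subseteq W_v$, $v\neq n$, with the following properties:
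\begin{itemize}
\item[(a)] for a leaf $v$, the cone $C_v$ contains $[\one\{X_v=i\}]$ for all $i\in[k]$;
\item[(b)] for an inner node $v$, the map $B_v$ is a sum of at most $k$ positive terms for $(C_{v'},C_{v''},C_v)$;
\item[(c)] all vectors in $C_h$ are nonnegative.
\end{itemize}
\end{defn}

Property (b) implies that $B_v(C_{v'},C_{v''})\subseteq C_v$.

\begin{prop}\label{prop:cones}
If $P$ has a $k$-system then $P\in\M_{T,k}$. Conversely, every $P\in\M_{T,3}$ has a $3$-system in which all cones consist of nonnegative vectors.
\end{prop}

The proof is in Appendix \ref{app:proofs}. Next we examine property (b) when $k=3$ and the three spaces are planes. Suppose that each of $C',C'',C$ is generated by two independent vectors and that $B_v(C',C'')\subseteq C$. Let $w_0,w_1$ generate $C'$, let $w_0',w_1'$ generate $C''$, and put $q_{ij}=B_v(w_i,w_j')$. Taking determinants in any basis of $W_v$, we say that $(C',C'')$ is \emph{crossed} if
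\begin{equation}\label{eq:crossed}
\det(q_{00},q_{01})\det(q_{10},q_{11})<0\quad\text{and}\quad
\det(q_{00},q_{10})\det(q_{01},q_{11})<0.
\end{equation}
Define a quadratic form on $W_v$ by
\begin{equation}\label{eq:D}
D(c)=\det(q_{00},c)\det(q_{11},c)-\det(q_{01},c)\det(q_{10},c).
\end{equation}

\begin{lem}\label{lem:thin}
If $(C',C'')$ is not crossed then $B_v$ is a sum of three positive terms for $(C',C'',C)$. If it is crossed then $D$ vanishes on two lines. Exactly one of them, the \emph{outer line}, meets $\cone\{q_{ij}\}$ only in the origin, and $B_v$ is a sum of three positive terms if and only if $C$ contains a nonzero vector of the outer line.
\end{lem}

This is also proved in Appendix \ref{app:proofs}. The discriminant of $D$ is the hyperdeterminant of the $2\times2\times2$ array $(q_{ij})$. So the outer line is expressed through the square root of a hyperdeterminant, as are the constraints in \cite{ZS}.

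\section{Explicit constraints beyond the nonsingular case}\label{sec:main}

The first two constraints concern the flattenings and the slices of $P$.
\begin{description}
\item[(D1)] Every edge has rank at most $k$.
\item[(D2)] At every inner node $v$ with at least two edges of rank $k$, fix two such edges. Write $P^v$ as a family of matrices $P_x$, whose rows and columns correspond to these two branches and where $x$ runs over the outcomes in the third branch. Then $P_+=\sum_xP_x$ has rank $k$, and the operators $P_xP_+^\dagger$ on its column space are simultaneously diagonalizable over $\R$.
\end{description}
Here $\dagger$ denotes the Moore--Penrose inverse. Suppose that (D1) and (D2) hold. We distinguish three kinds of inner nodes, and at each of them we write $P^v$ as a sum of \emph{components}.

\begin{itemize}
\item A node as in (D2) is \emph{spectral} if every common eigenspace has dimension at most two. Let $\Pi_z$ be the projections given by the decomposition into common eigenspaces, and let $\lambda_z(x)$ be the eigenvalue of $P_xP_+^\dagger$ on the $z$th of them. The components are the tables $(\Pi_zP_+)\otimes\lambda_z$. They sum to $P^v$ because $P_x=P_xP_+^\dagger P_+$.

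\item Any other node with an edge of rank $k$ is \emph{free}. Fix such an edge and slice $P^v$ by the outcomes in that branch. The slices span a $k$-dimensional space of matrices. A \emph{frame} is a basis $R_1,\ldots,R_k$ of this space consisting of real matrices of rank one. It determines an expansion $P^v=\sum_zR_z\otimes\lambda_z$, whose summands are the components.

\item If $k\geq3$, a node whose three edges have rank two is \emph{thin}. Its only component is $P^v$.
\end{itemize}

All components lie in $V_1\otimes V_2\otimes V_3$, so they are bilinear maps $W_{v'}\times W_{v''}\to W_v$.

\begin{defn}\label{def:S}
Define finite sets $S_v\subseteq W_v$ from the leaves upwards. For a leaf put $S_v=\{[\one\{X_v=i\}]:i\in[k]\}$. For an inner node put
\[
S_v=\{G(w,w'):\ w\in S_{v'},\ w'\in S_{v''},\ G\text{ a component of }P^v\}.
\]
If $k=3$, the node $v$ is thin and $(\cone S_{v'},\cone S_{v''})$ is crossed, adjoin to $S_v$ a nonzero vector of the outer line whose entries have a nonnegative sum. The construction stops as soon as it produces a vector with a negative entry.
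\end{defn}

By induction $S_v$ spans $W_v$. Until the construction stops the cones $\cone S_v$ are pointed, so those in a plane have two generators and Lemma \ref{lem:thin} applies to them.

\begin{thm}\label{th:main}
Let $P$ be a distribution on $[k]^n$ in which every edge of $T$ has rank at least two. If $k\geq4$, assume that at no inner node the largest of the three edge ranks lies strictly between $2$ and $k$. Then $P\in\M_{T,k}$ if and only if {\rm(D1)}, {\rm(D2)} and the following condition hold.
\begin{description}
\item[(D3)] For some choice of frames at the free nodes, all vectors in all the sets $S_v$ are nonnegative. In other words,
\[
\E\bigl(f\cdot\one\{X_{U_v}=x\}\bigr)\geq0\qquad\text{for all }v\neq n,\ [f]\in S_v,\ x\in[k]^{U_v}.
\]
\end{description}
\end{thm}

\begin{proof}[Sketch of the proof]
For necessity we show that, in a suitable realization, every vector of $S_v$ comes from a test function with $\E(f\mid Y_v)\geq0$. For sufficiency we show that the cones generated by the sets $S_v$ form a $k$-system. This works because every component involves only pointed cones of dimension at most two, and such cones are simplicial. The full proof is in Appendix \ref{app:main}.
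\end{proof}

If the third edge in (D2) has rank $r$ then the vectors $\lambda_z$ span a space of dimension $r$, so there are at least $r$ common eigenspaces. Hence, under (D2), all nodes with ranks $k,k,k$ or $k,k,k-1$ are spectral. In particular there are no free nodes in the binary case of \cite{ZS} or in the nonsingular case of \cite{ART}.

For $k=3$, Theorem \ref{th:main} and Remark \ref{rem:split} characterize the whole model. The free nodes are those with ranks $2,2,3$. At such a node the slices span a projective plane, the rank one matrices form a conic in it, and a frame is a triangle inscribed in this conic. If there is no such node, nothing has to be chosen.

The proof also shows that, as long as the construction runs, $\cone S_v$ has at most $k$ extreme rays. Only these need to be passed upwards, so for given frames it suffices to inspect at most $k^3$ vectors per node.

In Example \ref{ex:parity} the inner node is thin and crossed. Ignoring the unused state, $D$ vanishes on the lines through $(1,1)$ and $(1,-1)$. The second is the outer line, so (D3) fails. With four states nothing is adjoined at a thin node, and if all nodes are thin then $S_v$ consists of rows of a flattening. This gives the following.

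\begin{cor}
Every distribution in which all edges have rank at most two lies in $\M_{T,4}$. Three states do not suffice in general.
\end{cor}

\section{The size of a full semialgebraic description}\label{sec:size}

By the Tarski--Seidenberg theorem, $\M_{T,k}$ is a finite Boolean combination of sets $\{F\geq0\}$, where the $F$ are real polynomials in the cell probabilities. Let $\delta(T,k)$ be the least $d$ for which this is possible with all degrees at most $d$. Any number of polynomials, equations and case distinctions is allowed.

A description made of rank conditions and a fixed list of conditions on small marginals has degree bounded independently of $n$. The nonsingular part of the model has such a description \cite{ART}, and $\M_{T,k}$ is its closure. The next theorem shows that taking the closure destroys this property as soon as $k\geq3$.

\begin{thm}\label{th:degree}
There is an absolute constant $c$ such that the following holds for every trivalent tree $T$ with $n\geq4$ leaves.
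\begin{itemize}
\item[(i)] $\delta(T,2)=4$.
\item[(ii)] If $k\geq3$ then $2^{\lfloor n/24\rfloor}\leq\delta(T,k)\leq k^{ck^2n}$.
\end{itemize}
The lower bounds also hold for descriptions which are only required to be correct on strictly positive distributions.
\end{thm}

\begin{proof}[Sketch of the proof]
For the lower bound in (ii) we construct tables depending on $\tau\in(0,1)^m$ and $z>0$, with $m\geq n/24$, which lie in the model exactly when $z\geq\rho(\tau)$. At each of $m$ free nodes the best frame solves a quadratic equation, and as a result $\rho$ is an algebraic function of degree $2^m$. For the upper bound we express membership by an existential formula of degree $O(k)$ in $O(k^2n)$ unknowns and eliminate them. The proofs are in Appendices \ref{app:lower} and \ref{app:upper}.
\end{proof}

High degree does not by itself exclude a fast test which uses square roots and recursion. Our last result does so, unless $\mathrm P=\mathrm{NP}$. The full table has $k^n$ entries, so to discuss time polynomial in $n$ we need a compact form of the input. We use (\ref{eq:model}) with rational matrices whose entries may be negative. A distribution of this form satisfies every phylogenetic invariant, so only the inequalities are in question.

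\begin{thm}\label{th:np}
Fix $k\geq3$. Given a trivalent tree $T$ and rational $k\times k$ matrices for which {\rm(\ref{eq:model})} is a probability distribution $P$, it is NP-hard to decide whether $P\in\M_{T,k}$.
\end{thm}

The reduction uses the example in the next section and is completed in Appendix \ref{app:lower}.

\section{Example: A segment meeting the model in isolated points}\label{sec:example}

Let $u_1,\ldots,u_m\geq2$ be integers and put $N=1+\max_iu_i$. Take a trivalent tree with $n=2m+1$ leaves in which the leaves $2i-1$ and $2i$ have a common neighbor for each $i\leq m$. Let $X_{2i-1}$ take three values, and let $X_{2i}$ and $X_n$ take two. Put
\begin{equation}\label{eq:gs}
\gamma_i=\begin{pmatrix}u_i-1&u_i(N-1)\\ N-1&N(u_i-1)\\ 1&N\end{pmatrix},\qquad
\sigma_i=\begin{pmatrix}u_i&u_i\\ N&N\\ N&u_i\end{pmatrix},
\end{equation}
and let $\gamma(x)=\prod_i\gamma_i(x_{2i-1},x_{2i})$ and $\sigma(x)=\prod_i\sigma_i(x_{2i-1},x_{2i})$. For real $L$ with $1\leq L\leq u_1\cdots u_m$ define
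\[
P_L(x)\propto
\begin{cases}
\gamma(x)\,\bigl(\sigma(x)/L-1\bigr)&\text{if }x_n=1,\\
\gamma(x)\,\bigl(N^m-\sigma(x)/L\bigr)&\text{if }x_n=2.
\end{cases}
\]
The entries are nonnegative because $u_1\cdots u_m\leq\sigma(x)\leq N^m$. The normalizing constant does not depend on $L$, so these distributions form a line segment in the probability simplex.

\begin{prop}\label{prop:segment}
$P_L\in\M_{T,3}$ if and only if $L=\prod_{i\in I}u_i$ for some $I\subseteq[m]$.
\end{prop}

The proof, in Appendix \ref{app:lower}, shows that exactly two frames are available at the neighbor of each pair $2i-1,2i$. All other inner nodes are thin. If the $u_i$ are distinct primes, then all phylogenetic invariants vanish on the whole segment, while exactly $2^m$ of its points lie in the model. For instance, with five leaves and $(u_1,u_2)=(2,3)$, the table $P_L$ is a distribution for $1\leq L\leq6$ and lies in the model only for $L=1,2,3,6$.

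\section{Discussion}

The inequalities of the binary model are local. With three or more states a restriction on the hidden variables can be passed along singular edges through the whole tree. Theorem \ref{th:main} records this propagation. At spectral and thin nodes there is a smallest cone to pass on, and the constraints are explicit. At a free node there may be several incomparable cones, and choosing among them is NP-hard. In particular, no diagnostic based on polynomials of bounded degree can be exact on all trees.

Two gaps remain. For $k\geq4$, Theorem \ref{th:main} does not treat nodes whose largest edge rank lies strictly between $2$ and $k$. Such distributions are covered by the description in Theorem \ref{th:degree}, but that description comes from quantifier elimination and is not in closed form. Also, we have determined the order of $\log\delta(T,k)$ in $n$ for each fixed $k$, but not its order in $k$.

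\appendix

\section{Proofs}\label{app:proofs}

For matrices $\psi$ as in (\ref{eq:model}) define vectors $L_v(x)\in\R^k$, $x\in[k]^{A_v}$, by $L_v(i)=e_i$ at a leaf and
\begin{equation}\label{eq:L}
L_v(x',x'')=\bigl(\psi_{vv'}L_{v'}(x')\bigr)\circ\bigl(\psi_{vv''}L_{v''}(x'')\bigr)
\end{equation}
at an inner node, where $\circ$ is the entrywise product. Then (\ref{eq:model}) reads $P(x,\cdot)=\psi_{nh}L_h(x)$.

For a realization of $P$ put
\[
K_v=\{[f]:\ \E(f\mid Y_v)\geq0\}.
\]
This is a finitely generated cone which spans $W_v$. Its vectors are nonnegative, since $X_{A_v}$ and $X_{U_v}$ are independent given $Y_v$. For a test function $f$ at $v'$, the Markov property shows that $\E(f\mid Y_{v'})\geq0$ implies $\E(f\mid Y_v)\geq0$. Also $\E(fg\mid Y_v)=\E(f\mid Y_v)\E(g\mid Y_v)$ for $g$ at $v''$. Therefore
\begin{equation}\label{eq:K}
B_v(K_{v'},K_{v''})\subseteq K_v.
\end{equation}
Let $a_j$ and $b_j$ be the laws of $X_{A_{v'}}$ and $X_{A_{v''}}$ given $Y_v=j$, and let $c_j=\mathbb P(Y_v=j,X_{U_v}=\cdot)$. Then
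\begin{equation}\label{eq:terms}
P^v=\sum_ja_j\otimes b_j\otimes c_j.
\end{equation}
Call $v$ \emph{reduced} if each of the families $(a_j\otimes b_j)$, $(a_j\otimes c_j)$ and $(b_j\otimes c_j)$ is linearly independent.

\begin{lem}\label{lem:reduced}
\begin{itemize}
\item[(i)] At a reduced node the summands of {\rm(\ref{eq:terms})} are positive terms for $(K_{v'},K_{v''},K_v)$.
\item[(ii)] A node with an edge of rank $k$ has $k$ states and is reduced.
\item[(iii)] Every $P\in\M_{T,3}$ has a realization in which all inner nodes are reduced.
\end{itemize}
\end{lem}

\begin{proof}
(i) The independence of the $b_j\otimes c_j$ gives $a_j\in V_1$, and similarly $b_j\in V_2$. We have $a_j([f])=\E(f\mid Y_v=j)$, so $a_j\geq0$ on $K_{v'}$, and likewise $b_j\geq0$ on $K_{v''}$. As the $a_j\otimes b_j$ are independent, there is a test function $f_j$ with $\E(f_j\mid Y_v)=\one\{Y_v=j\}$. Hence $c_j=[f_j]\in K_v$.

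(ii) Suppose for example that the edge $vv'$ has rank $k$. Then (\ref{eq:terms}) has $k$ summands, and both $(a_j)$ and $(b_j\otimes c_j)$ are independent. The independence of $(a_j)$ implies that of the other two families.

(iii) Take a realization with the least total number of hidden states. Suppose that, for two branches at $v$, the joint laws of their leaves given the states of $Y_v$ are dependent. A linear relation among probability vectors has coefficients summing to zero. There are at most three vectors, so one of them, say that of state $j$, is a convex combination of the others. Root the process at the neighbor of $v$ in the third branch, and distribute each transition into $j$ among the other states with the weights of this combination. This removes the state $j$ without changing $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cones}]
Given a $k$-system, write $B_v=\sum_{j=1}^ka^v_j\otimes b^v_j\otimes c^v_j$ with positive terms, some of which may be zero. At a leaf put $c^v_i=[\one\{X_v=i\}]$. Define
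\begin{equation}\label{eq:psi}
\psi_{vv'}(j,i)=a^v_j(c^{v'}_i),\qquad \psi_{vv''}(j,i)=b^v_j(c^{v''}_i),\qquad\psi_{nh}(i,j)=c^h_j(i).
\end{equation}
These matrices are nonnegative. By bilinearity and induction, $[\one\{X_{A_v}=x\}]=\sum_jL_v(x)_j\,c^v_j$. For $v=h$ this is (\ref{eq:model}). For the converse take the cones $K_v$ of the realization in Lemma \ref{lem:reduced}(iii) and apply part (i) of that lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
We use \cite[Theorem 1.1 and Corollary 1.3]{SM}: a nonnegative $2\times2\times2$ table is a sum of three nonnegative tables of rank at most one if and only if, in at least one of the three directions, the determinants of the two parallel slices have a nonnegative product.

Let $c_0,c_1$ generate $C$ and write $q_{ij}=Q_{ij0}c_0+Q_{ij1}c_1$. Then $Q\geq0$, and positive terms correspond to nonnegative tables of rank at most one. Up to positive factors, the three products of slice determinants of $Q$ are the two expressions in (\ref{eq:crossed}) and $D(c_0)D(c_1)$. This proves the first claim. It also shows that in the crossed case three terms suffice exactly when $D(c_0)D(c_1)\geq0$.

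Suppose that (\ref{eq:crossed}) holds. Choose coordinates in which nonzero vectors of $C$ have a positive first coordinate, and write $q_{ij}=m_{ij}(1,t_{ij})$ with $m_{ij}>0$. By (\ref{eq:crossed}), the numbers $t_{00},t_{11}$ are either both smaller or both larger than each of $t_{01},t_{10}$; the other two sign patterns give a cycle of strict inequalities. Now
\[
D(1,t)=m_{00}m_{11}(t-t_{00})(t-t_{11})-m_{01}m_{10}(t-t_{01})(t-t_{10})
\]
has strictly opposite signs at $\min t_{ij}$ and $\max t_{ij}$. So $D$ has two simple zero lines. One passes through the interior of $\cone\{q_{ij}\}$, and the other meets this cone only in the origin. The first line passes through the interior of $C$, so $D(c_0)D(c_1)\geq0$ if and only if $C$ contains a nonzero vector of the second.
\end{proof}

\section{The proof of the main theorem}\label{app:main}

\begin{lem}\label{lem:nec}
Under the assumptions of Theorem \ref{th:main}, every $P\in\M_{T,k}$ satisfies {\rm(D1)--(D3)}.
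\end{lem}

\begin{proof}
Fix a realization, chosen as in Lemma \ref{lem:reduced}(iii) if $k=3$. Condition (D1) follows from (\ref{eq:terms}).

Consider a node as in (D2). Let $\pi_j=\mathbb P(Y_v=j)$, and let $\alpha_j,\beta_j,\nu_j$ be the conditional laws of the leaves in the two chosen branches and in the third. The families $(\alpha_j)$ and $(\beta_j)$ each consist of $k$ independent vectors, and $P_x=\sum_j\pi_j\nu_j(x)\alpha_j\beta_j^{\mathsf T}$. Hence $P_+$ has rank $k$ and $P_xP_+^\dagger\alpha_j=\nu_j(x)\alpha_j$. This proves (D2). The common eigenspaces correspond to the groups of states with equal $\nu_j$. So each component at a spectral node is the sum of the summands of (\ref{eq:terms}) over one group.

At a free node, take as a frame the $k$ conditional laws of the leaves in the two branches other than the chosen one. By Lemma \ref{lem:reduced}(ii) these rank one matrices are independent. Their span contains the slices and therefore equals the span of the slices. The components are then the summands of (\ref{eq:terms}).

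We show by induction that $S_v\subseteq K_v$, which gives (D3). This is clear at a leaf. At a spectral or free node every component is a sum of positive terms for $(K_{v'},K_{v''},K_v)$, by Lemma \ref{lem:reduced}, so it maps $K_{v'}\times K_{v''}$ into $K_v$. At a thin node we use (\ref{eq:K}). It remains to consider the vector adjoined when $k=3$. The node is reduced, so $B_v$ is a sum of three positive terms for $(K_{v'},K_{v''},K_v)$, and hence for $(\cone S_{v'},\cone S_{v''},K_v)$. By Lemma \ref{lem:thin}, $K_v$ contains a nonzero vector of the outer line. Its entries have a positive sum, so the adjoined vector is a positive multiple of it.
\end{proof}

\begin{lem}\label{lem:suf}
Under the assumptions of Theorem \ref{th:main}, conditions {\rm(D1)--(D3)} imply that the cones $C_v=\cone S_v$ form a $k$-system.
\end{lem}

\begin{proof}
Only property (b) needs proof. Each $C_v$ is finitely generated, spans $W_v$, and is pointed by (D3). Recall that a finitely generated pointed cone of dimension $d\leq2$ is generated by $d$ independent vectors.

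Let $v$ be spectral or free. Each component has the form $G=M\otimes\lambda$, where $M$ is a matrix of rank $d\in\{1,2\}$ and $\lambda\neq0$. These ranks sum to $k$. By construction $G(C_{v'},C_{v''})\subseteq C_v$. We show that $G$ is a sum of $d$ positive terms.

Suppose first that $\lambda\in V_3$, so that $G(w,w')=M(w,w')\lambda$. Since $C_v$ is pointed, $M$ does not take both signs on $C_{v'}\times C_{v''}$. It does not vanish there identically, because these cones span. Changing the signs of both factors if necessary, we have $M\geq0$ there and $\lambda\in C_v$. The functionals $M(w,\cdot)$, $w\in C_{v'}$, form a cone of dimension $d$. It is pointed because they are nonnegative on the spanning cone $C_{v''}$. Let $b_1,\ldots,b_d$ generate it. Then $M(w,\cdot)=\sum_ja_j(w)b_j$ with linear $a_j$ which are nonnegative on $C_{v'}$, and $G=\sum_ja_j\otimes b_j\otimes\lambda$.

Suppose next that $\lambda\in V_1$, so that $G(w,w')=\lambda(w)M(w')$. In the same way we may assume that $\lambda\geq0$ on $C_{v'}$ and $M(C_{v''})\subseteq C_v$. Let $c_1,\ldots,c_d$ generate the pointed cone $M(C_{v''})$. Then $M(w')=\sum_jb_j(w')c_j$ with $b_j\geq0$ on $C_{v''}$, and $G=\sum_j\lambda\otimes b_j\otimes c_j$. The case $\lambda\in V_2$ is symmetric.

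Finally let $v$ be thin. If $k=3$, apply Lemma \ref{lem:thin}. If $k\geq4$, let $(a_i)$ and $(b_j)$ be the bases dual to the generators of $C_{v'}$ and $C_{v''}$. Then $B_v=\sum_{i,j}a_i\otimes b_j\otimes q_{ij}$ is a sum of four positive terms.
\end{proof}

Theorem \ref{th:main} follows from Lemmas \ref{lem:nec} and \ref{lem:suf} and Proposition \ref{prop:cones}. \qed

\section{Lower bounds}\label{app:lower}

\subsection{Reductions}

\begin{lem}\label{lem:red}
\begin{itemize}
\item[(i)] $\delta(T(A),k)\leq\delta(T,k)$ for every set $A$ of at least three leaves.
\item[(ii)] Let $k\geq3$ and let $P$ be a real table on $[3]^n$ with sum one. Put $P'=\frac1{k-2}\bigl(P+\sum_{i=4}^ke_i^{\otimes n}\bigr)$. Then $P'\in\M_{T,k}$ if and only if $P\in\M_{T,3}$. In particular $\delta(T,3)\leq\delta(T,k)$.
\item[(iii)] If a description of degree $d\geq1$ is correct on strictly positive distributions, then $\delta(T,k)\leq d$.
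\end{itemize}
\end{lem}

\begin{proof}
(i) Making the leaves outside $A$ constant is a linear map of tables which preserves both membership and nonmembership.

(ii) If $P\in\M_{T,3}$, use block diagonal matrices in (\ref{eq:model}). Conversely, take a realization of $P'$ and divide $[k]$ into the classes $\{1,2,3\},\{4\},\ldots,\{k\}$. All leaves fall in the same class almost surely. Given $Y_v$, leaves in different branches are independent, so this class is a function of $Y_v$. Each of the last $k-3$ classes uses a state of $Y_v$, which leaves at most three states for the first. Restricting all matrices to the states of the first class gives a multiple of $P$.

(iii) Let $P_\epsilon$ be obtained from a distribution $P$ by replacing each $X_i$, independently with probability $\epsilon$, by a uniform state. This operation preserves the model, and the model is compact. So $P\in\M_{T,k}$ if and only if the strictly positive table $P_\epsilon$ lies in $\M_{T,k}$ for all small $\epsilon>0$. For small $\epsilon$, the sign of $F(P_\epsilon)$ is determined by the signs of its coefficients as a polynomial in $\epsilon$. As $P_\epsilon$ is linear in $P$, these coefficients have degree at most $\deg F$ in $P$.
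\end{proof}

\subsection{Tables with prescribed bilinear maps}

From now on $k=3$. The definitions of Section \ref{sec:models} and the proof of Proposition \ref{prop:cones} apply unchanged to real tables with sum one, if expectations are read as weighted sums.

Suppose that we are given a space $E_v$ for each $v\neq n$ and, at each leaf, vectors $\xi_v(i)$ spanning $E_v$; unused states get the zero vector. At each inner node suppose we are given a bilinear map $B:E_{v'}\times E_{v''}\to E_v$ whose image spans $E_v$ and whose left and right kernels are zero. Finally let $R:E_h\to\R^2$ be linear and injective. Put
\[
\xi_v(x',x'')=B(\xi_{v'}(x'),\xi_{v''}(x'')),\qquad P(x,\cdot)\propto R\,\xi_h(x).
\]
Substituting a vector $w$ for $\xi_v$ in this recursion gives a table on the leaves $U_v$. This defines a linear map from $E_v$ onto $W_v$, which is injective by induction from the root. These isomorphisms carry the given maps to the maps $B_v$, so we may identify $E_v$ with $W_v$.

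We identify $\mu\in\R^3$ with the linear functional on polynomials of degree at most two such that $\mu=(\mu(1),\mu(t),\mu(t^2))$. Evaluation at $s$ is $\ev_s=(1,s,s^2)$. We use four maps. In the last three the second child is a \emph{side leaf}, with vectors $e_1,e_2\in\R^2$. Other leaves, apart from the root, are \emph{input leaves}.
\begin{itemize}
\item A \emph{product node} has $B(w,w')=(w_1w_1',w_2w_2')$.
\item A \emph{reset node} has $B(w,e_1)=w_1(1,1)$ and $B(w,e_2)=w$.
\item A \emph{lifting node} with parameter $\tau$ has $B(w,e_1)=w_1(1,1,1+\tau)$ and $B(w,e_2)=(w_1,0,w_2)$.
\item A \emph{conic node} with range $[t_-,t_+]$ and shift $\kappa$ has
\[
B(\mu,e_i)=\bigl(\mu(g_i),\ \mu((t+\kappa)g_i)\bigr),\qquad g_1=t-t_-,\quad g_2=t_+-t.
\]
\end{itemize}
Here $w,w'\in\R^2$, $\mu\in\R^3$ and $t_-<t_+$. All four maps have spanning images and zero kernels.

In our constructions the vectors of the used states at input leaves have positive first coordinates, and the sum of the entries of $Rw$ is a positive multiple of $w_1$. A product node multiplies first coordinates. At the other nodes, summing over the side leaf multiplies the first coordinate by a positive constant. It follows that, at every inner node, the sum of the table corresponding to $w\in E_v$ is a positive multiple of $w_1$. In particular $P$ can be normalized. Also, in a $3$-system of nonnegative vectors, every nonzero vector at an inner node has a positive first coordinate.

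Write $C(l,r)=\cone\{(1,l),(1,r)\}$ for $0<l<r$. At a product node the pair $(C(l,r),C(l',r'))$ is not crossed, since the first product in (\ref{eq:crossed}) equals $lr(r'-l')^2$. By Lemma \ref{lem:thin},
\begin{equation}\label{eq:prod}
\text{a product node has three positive terms for }\bigl(C(l,r),C(l',r'),C(ll',rr')\bigr).
\end{equation}

\begin{lem}\label{lem:conic}
Consider a conic node, a cone $C'\subseteq\R^3$, and a cone $C\subseteq\R^2$ whose nonzero vectors have positive first coordinates. Then $B$ is a sum of at most three positive terms for $(C',\cone\{e_1,e_2\},C)$ if and only if there are $t_-\leq t_1<t_2<t_3\leq t_+$ such that
\[
C'\subseteq\cone\{\ev_{t_1},\ev_{t_2},\ev_{t_3}\}\qquad\text{and}\qquad(1,t_j+\kappa)\in C\quad(j=1,2,3).
\]
\end{lem}

\begin{proof}
We have $B(\ev_s,e_i)=g_i(s)(1,s+\kappa)$. Given the $t_j$, expanding $\mu$ in the basis $(\ev_{t_j})$ gives three positive terms.

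Conversely, let $B=\sum_ja_j\otimes b_j\otimes c_j$. After changes of bases $B(\mu,\cdot)$ is the Hankel matrix with entries $\mu(1),\mu(t),\mu(t^2)$. These matrices form a three-dimensional space, so the $b_j\otimes c_j$ must be a basis of it. A Hankel matrix has rank one only if $\mu$ is a multiple of some $\ev_s$ or of $(0,0,1)$. The latter would make $c_j$ a multiple of $(0,1)$, which is excluded. After a positive rescaling we therefore have $c_j=(1,t_j+\kappa)$ and $b_j(e_i)=\theta_jg_i(t_j)$, with distinct $t_j$ and $\theta_j\neq0$. Since $b_j(e_i)\geq0$ and $g_1+g_2>0$, we get $\theta_j>0$ and $t_j\in[t_-,t_+]$. Finally $\mu=\sum_j\theta_ja_j(\mu)\ev_{t_j}$, and the coefficients are nonnegative for $\mu\in C'$.
\end{proof}

\subsection{The segment and NP-hardness}

\begin{proof}[Proof of Proposition \ref{prop:segment}]
Fix $i$ and write $u=u_i$, so that $1<u<N<Nu$. The chords $[\ev_1,\ev_N]$ and $[\ev_u,\ev_{Nu}]$ of the parabola $\{\ev_s\}$ cross at an interior point $o$ of both, with $o(t)=N(u+1)/(N+1)$. Make the neighbor of the leaves $2i-1,2i$ a conic node with range $[1,Nu]$ and shift $0$. Let $2i$ be its side leaf, and give the input leaf $2i-1$ the independent vectors
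\[
\ev_u,\qquad \ev_N,\qquad \frac{N+1}{Nu-1}\,o.
\]
For the outcome $(x,y)$ of the two leaves, the resulting vector is $\gamma_i(x,y)(1,\sigma_i(x,y))$, with $\gamma_i,\sigma_i$ as in (\ref{eq:gs}). Make all other inner nodes product nodes and put $Rw=(w_2/L-w_1,\ N^mw_1-w_2/L)$. The resulting table is $P_L$.

We find the triples in $[1,Nu]$ whose evaluations generate a cone containing $\ev_u$, $\ev_N$ and $o$. Applying $\ev_u$ to $(t-u)^2$ shows that such a triple contains $u$, and similarly it contains $N$. Let $s$ be its third element, and let $\ell_u,\ell_N,\ell_s$ be the Lagrange polynomials of the triple. The functional $o$ must be nonnegative on each of them.
\begin{itemize}
\item If $u<s<N$, then $o(\ell_s)$ is a positive multiple of $\ell_s(1)<0$.
\item If $1<s<u$, then $o(\ell_u)$ is a positive multiple of $\ell_u(1)<0$.
\item If $N<s<Nu$, then $o(\ell_N)$ is a positive multiple of $\ell_N(Nu)<0$.
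\end{itemize}
So the triple is $\{1,u,N\}$ or $\{u,N,Nu\}$, and both of these work.

Let $P_L\in\M_{T,3}$, and take a $3$-system of nonnegative vectors. By Lemma \ref{lem:conic} the cone at the $i$th conic node contains $C(1,N)$ or $C(u_i,Nu_i)$. Hence $C_h$ contains $C(u_I,N^mu_I)$ for some $I$, where $u_I=\prod_{i\in I}u_i$. Nonnegativity of $R$ on this cone gives $L\leq u_I$ and $N^mu_I\leq N^mL$, so $L=u_I$. Conversely, let $L=u_I$. Choose $C(u_i,Nu_i)$ at the conic nodes with $i\in I$ and $C(1,N)$ at the others. Lemma \ref{lem:conic} and (\ref{eq:prod}) then give a $3$-system with $C_h=C(L,N^mL)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:np}]
Deciding whether an integer $L$ is a product of some of the positive integers $u_1,\ldots,u_m$ is NP-complete \cite[Problem SP14]{GJ}. We may assume that $u_i\geq2$ and $1\leq L\leq u_1\cdots u_m$. Each map in the construction of $P_L$ is a sum of at most three explicit rational terms of rank one, if signs are disregarded. Formula (\ref{eq:psi}) turns these into rational matrices, and the normalizing constant is found by summing (\ref{eq:L}) along the tree. All of this takes polynomial time. Proposition \ref{prop:segment} now proves the theorem for $k=3$, and Lemma \ref{lem:red}(ii), with block diagonal matrices, extends it to $k>3$.
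\end{proof}

\subsection{Exponential degree on every tree}

A \emph{chain} consists of three consecutive inner nodes, each with a side leaf. From the bottom they are a reset node, a lifting node with its own parameter $\tau_i\in(0,1)$, and a conic node with range $[-2,t_+]$ and shift $10$. The constant $t_+$ is fixed below.

\begin{lem}\label{lem:count}
If $n\geq24$, there is a set $A$ of leaves with $n\in A$ such that $T(A)$ has room for $m\geq n/24$ disjoint chains.
\end{lem}

\begin{proof}
Call an inner node heavy if at least five leaves lie below it. Suppose that $p$ heavy nodes have no heavy child. Each has at most eight leaves below it, one of them at depth at least three. So we can keep four of these leaves which form a chain with its input leaf. There are $p-1$ nodes with two heavy children. The nodes with exactly one heavy child form at most $2p-1$ paths, and the other child of each has at most four leaves. Divide each path into consecutive triples, with at most two nodes left over. Keep one leaf from the other child of each node in a triple. If this gives $m$ chains in total, then $p\leq m$ and
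\[
n-1\leq8p+4\bigl(3(m-p)+2(2p-1)\bigr)\leq24m-8.\qedhere
\]
\end{proof}

By Lemma \ref{lem:red} we may replace $T$ by $T(A)$. Make all inner nodes outside the chains product nodes, and give each input leaf the vectors $(1,1)$ and $(1,10)$. Put $Rw=(w_2,\ zw_1-w_2)$, where $z>0$. Denote the normalized table by $P(\tau,z)$, where $\tau=(\tau_1,\ldots,\tau_m)$.

For $r\geq10$ and $0<\tau_i<1$ consider the polynomial
\begin{equation}\label{eq:phi}
\varphi(b)=(b-1)(b-r)+r\tau_i.
\end{equation}
It is positive at $1$ and at $r$, and $\varphi(r/2)=r(\tau_i-(r-2)/4)<0$. So it has one root in $(1,r/2)$ and one root $b(r,\tau_i)$ in $(r/2,r)$.

Assign \emph{values} as follows. An input leaf has value $10$. The value of a product node is the product of the values of its children. If the node feeding the $i$th chain has value $r$, the top node of the chain has value $10+b(r,\tau_i)$. The values are bounded analytic functions of $\tau\in(0,1)^m$, all at least $10$. Fix $t_+$ larger than all of them, and let $\rho(\tau)$ be the value of $h$.

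\begin{lem}\label{lem:threshold}
$P(\tau,z)\in\M_{T,3}$ if and only if $z\geq\rho(\tau)$.
\end{lem}

\begin{proof}
Suppose that the table is in the model, and take a $3$-system of nonnegative vectors. We claim that the cone at a node of value $r$ contains $(1,s)$ for some $s\geq r$. At $h$ this gives $z\geq\rho(\tau)$. The claim holds at input leaves and is preserved by product nodes.

Suppose it holds below the $i$th chain, with value $r$. The cone at the reset node contains $(1,1)$ and $(1,s)$, hence also $(1,r)$. So the cone at the lifting node contains
\begin{equation}\label{eq:three}
(1,0,r),\qquad(1,0,1),\qquad(1,1,1+\tau_i).
\end{equation}
Let $t_1<t_2<t_3$ be given by Lemma \ref{lem:conic}. On these points $(t-t_1)(t-t_3)$ is nonpositive, while $(t-t_1)(t-t_2)$ and $(t-t_2)(t-t_3)$ are nonnegative. Applying the functionals (\ref{eq:three}) to these polynomials, in this order, gives
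\begin{equation}\label{eq:ineq}
r+t_1t_3\leq0,\qquad1+t_1t_2\geq0,\qquad(1-t_2)(t_3-1)\leq\tau_i.
\end{equation}
The first inequality and $t_1\geq-2$ imply $t_1<0$ and $t_3\geq r/|t_1|\geq r/2$. The second gives $t_2\leq1/|t_1|\leq t_3/r$. The third then gives $(1-t_3/r)(t_3-1)\leq\tau_i$, that is $\varphi(t_3)\geq0$. Hence $t_3\geq b(r,\tau_i)$. The cone at the top of the chain contains $(1,10+t_3)$, which proves the claim.

Conversely, let $z\geq\rho(\tau)$. Give each node of value $r$ the cone $C(1,r)$, and each side leaf the cone generated by $e_1,e_2$. In a chain fed by the value $r$, give the reset node the cone $C(1,r)$ and the lifting node the cone generated by (\ref{eq:three}). Each of these two maps is a sum of three positive terms: one for $e_1$, and two for $e_2$ obtained by expanding $w$ in the basis $(1,1),(1,r)$. At the conic node put $b=b(r,\tau_i)$ and
\[
t_1=-r/b,\qquad t_2=b/r,\qquad t_3=b.
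\]
Then $-2<t_1<0<t_2<1<t_3<t_+$, and all three inequalities (\ref{eq:ineq}) are equalities. So the vectors (\ref{eq:three}) lie on the chords $[\ev_{t_1},\ev_{t_3}]$, $[\ev_{t_1},\ev_{t_2}]$ and $[\ev_{t_2},\ev_{t_3}]$ respectively. Also $(1,10+t_j)\in C(1,10+b)$. By Lemma \ref{lem:conic} and (\ref{eq:prod}) we have a $3$-system.
\end{proof}

\begin{lem}\label{lem:alg}
The function $\rho$ has degree $2^m$ over $\R(\tau_1,\ldots,\tau_m)$.
\end{lem}

\begin{proof}
We work in the field of fractions of the analytic functions on $(0,1)^m$. We show by induction that a value built from $j$ chains has degree $2^j$ over the field of rational functions of their parameters, and that all its conjugates are real analytic functions of these parameters which are at least $10$.

Let $r$ be such a value, of degree $d$ over the corresponding field $\mathbb F$, and let $b=b(r,\tau_i)$ with a new variable $\tau_i$. The discriminant $(r-1)^2-4r\tau_i$ of (\ref{eq:phi}) has degree one in $\tau_i$, so it is not a square in $\mathbb F(r)(\tau_i)$. Moreover $r=b(b-1)/(b-1-\tau_i)$ lies in $\mathbb F(\tau_i,b)$. Hence $b$ has degree $2d$ over $\mathbb F(\tau_i)$. Its conjugates are the roots of (\ref{eq:phi}) with $r$ replaced by its conjugates. These roots are real, simple and larger than $1$, so the statement holds for $10+b$.

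Now let $r$ and $s$ be values of degrees $d$ and $d'$ in disjoint sets of variables, with conjugates $r_\alpha$ and $s_\beta$. Suppose that a real polynomial $G(\tau,z)$ vanishes at $z=rs$. Fixing the variables of $s$ shows that it vanishes at every $r_\alpha s$. Fixing the variables of $r$ then shows that it vanishes at every $r_\alpha s_\beta$.

These $dd'$ products are distinct. Indeed, if $r_\alpha s_\beta=r_{\alpha'}s_{\beta'}$, then $r_\alpha/r_{\alpha'}=s_{\beta'}/s_\beta$ is a positive constant. By irreducibility, multiplication by this constant permutes the roots of the minimal polynomial of $r$, so the constant is $1$. Thus $rs$ has degree at least $dd'$, hence exactly $dd'$, and its conjugates are the $r_\alpha s_\beta$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:degree}(ii)]
We may assume that $n\geq24$. Let polynomials $F_j$ of degree at most $d$ describe $\M_{T,3}$. Before normalization the entries of $P(\tau,z)$ are polynomials of degree at most one in $z$, and their sum $Z$ is positive. So $G_j=Z^dF_j(P(\tau,z))$ is a polynomial of degree at most $d$ in $z$, with the same sign as $F_j$.

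By Lemma \ref{lem:threshold}, membership is not locally constant at any point $(\tau,\rho(\tau))$. Hence the product of the nonzero polynomials $G_j$ vanishes on the graph of $\rho$. Since $\rho$ is analytic, one of them vanishes there identically, and Lemma \ref{lem:alg} gives $d\geq2^m$. Lemma \ref{lem:red} transfers this bound to the original tree, to all $k\geq3$, and to strictly positive distributions.
\end{proof}

\section{The upper bound and the binary case}\label{app:upper}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:degree}(ii)]
We use the following case of \cite[Theorem 14.16]{BPR}. A formula with one block of $q$ existential real quantifiers and polynomials of degree at most $d\geq2$ is equivalent to a quantifier-free formula with polynomials of degree $d^{O(q)}$. This bound does not depend on the number of polynomials or of free variables.

Consider families of nonempty sets $I_v\subseteq[k]^{A_v}$ such that $I_v=[k]$ at a leaf, and $I_v\subseteq I_{v'}\times I_{v''}$ and $|I_v|\leq k$ at an inner node. As unknowns take the matrices $\psi_{uv}\geq0$ and the vectors $L_v(x)$ for inner $v$ and $x\in I_v$, subject to (\ref{eq:L}). There are at most $3k^2n$ unknowns. For each $x\in I_{v'}\times I_{v''}$, formula (\ref{eq:L}) expresses $L_v(x)$ as a polynomial of degree at most four in them. Let $\Lambda_v(x)=(P(x,\cdot),L_v(x))$ be a row of the flattening above $v$ followed by $L_v(x)$. Require that $P$ has sum one and that
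\begin{itemize}
\item[(a)] at each inner node the rows $\Lambda_v(x)$, $x\in I_v$, span the rows $\Lambda_v(x)$, $x\in I_{v'}\times I_{v''}$;
\item[(b)] $P(x,\cdot)=\psi_{nh}L_h(x)$ for $x\in I_h$.
\end{itemize}
Condition (a) is expressed by minors of order at most $k+1$, which have degree at most $4(k+1)$. Take the disjunction of these systems over all families $(I_v)$, using the same names for the unknowns in each.

If $P$ has the form (\ref{eq:model}), then $P(x,\cdot)$ is a linear function of $L_v(x)$. The rows $\Lambda_v(x)$ then span a space of dimension at most $k$, and suitable sets $I_v$ can be chosen from the leaves upwards.

Conversely, let (a) and (b) hold, and define $L_v(x)$ for all $x$ by (\ref{eq:L}). If $\Lambda_{v'}(x')=\sum_y\alpha_y\Lambda_{v'}(y)$ and $\Lambda_{v''}(x'')=\sum_{y'}\beta_{y'}\Lambda_{v''}(y')$, then
\[
\Lambda_v(x',x'')=\sum_{y,y'}\alpha_y\beta_{y'}\Lambda_v(y,y').
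\]
By induction the rows indexed by $I_v$ span all rows $\Lambda_v(x)$. So the linear relation (b) holds for every $x$, and $P\in\M_{T,k}$. Eliminating the unknowns gives a description of degree $(4k+4)^{O(k^2n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:degree}(i)]
Whether an edge has rank one, rank two or larger rank is decided by minors of order at most three. By Remark \ref{rem:split} we may therefore suppose that all edges have rank two. Membership then forces all transition matrices to be invertible, so all covariances $\mu_{ij}$ between leaves are nonzero. For such tables, \cite[Theorem 4.7 and Proposition D.3]{ZS} show that membership holds if and only if it holds for all marginals on three and four leaves. For three leaves the model is described by quadratic inequalities \cite[Theorem 1.1]{ARSZ}.

Consider a quartet $12|34$ whose flattening has rank two, whose covariances are nonzero and whose triples lie in the tripod model. Take tripod decompositions of the marginals on $123$ and $134$. Let $\pi,\pi'>0$ be their hidden distributions. Let $A_1,A_2$ be the transition matrices to the leaves $1,2$ in the first, and $A_3,A_4$ those to the leaves $3,4$ in the second. These matrices are invertible. The two triples already determine the column space and the row space of the flattening, so the quartet marginal equals
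\begin{equation}\label{eq:quartet}
\sum_{i,j}J_{ij}\,A_1(i,x_1)A_2(i,x_2)A_3(j,x_3)A_4(j,x_4)
\end{equation}
for a real matrix $J$ with row sums $\pi$ and column sums $\pi'$. Let $H$ be the determinant of the $4\times4$ flattening $13|24$, whose role in the boundary of the model was observed in \cite{ARSZ}. From (\ref{eq:quartet}),
\[
H=\prod_{l=1}^4(\det A_l)^2\prod_{i,j}J_{ij},\qquad
\frac{\mu_{13}\mu_{24}}{\mu_{12}\mu_{34}}=\frac{(\det J)^2}{\pi_1\pi_2\pi_1'\pi_2'}.
\]
The same formulae hold for the parameters of any realization. So the conditions $H\geq0$ and $|\mu_{13}\mu_{24}|\leq|\mu_{12}\mu_{34}|$, which have degree four, hold on the model.

Conversely, assume these two conditions and suppose that an entry of $J$, say $J_{12}$, is negative. Then $J_{11},J_{22}>0$, and $H\geq0$ gives $J_{21}\leq0$. Therefore
\[
\det J=\pi_1\pi_2'-J_{12}>\pi_1\pi_2',\qquad\det J=\pi_2\pi_1'-J_{21}\geq\pi_2\pi_1',
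\]
which contradicts the second condition. So $J\geq0$, and the quartet lies in the model. This proves $\delta(T,2)\leq4$.

For the lower bound it suffices, by Lemma \ref{lem:red}, to consider the quartet tree. Substitute (\ref{eq:quartet}) into the polynomials of a description, where $J$ ranges over real matrices with sum one and the $A_l$ over real matrices with row sums one. Consider the open set where the $A_l$ are positive and invertible and $J_{11},J_{21},J_{22}>0$. There the formula for $H$ shows that membership is equivalent to $J_{12}\geq0$. So some polynomial $F$ of the description becomes a nonzero polynomial vanishing on the hyperplane $J_{12}=0$. It is invariant under relabeling the states of either hidden node, so it is divisible by all four entries of $J$. Since (\ref{eq:quartet}) is linear in $J$, we get $\deg F\geq4$.
\end{proof}

\end{document}
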